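\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[Stochastic shear thickening fluids]{Stochastic shear thickening fluids: A short proof of the strong convergence of the Galerkin approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

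\begin{document}

\begin{abstract}
Yoshida proved that the Galerkin approximation of a randomly forced power law fluid on the $d$-dimensional torus converges strongly when the exponent $p$ lies in $[1+\frac d2,\frac{2d}{d-2})$. We give a short, self-contained proof. The a priori bounds come from one nonnegative supermartingale, and the convergence comes from a differential inequality which holds path by path. The same argument gives convergence in stronger norms, and the energy equality follows at once. A change in one inequality removes the upper bound on $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let an incompressible fluid fill the torus $\T^d=(\R/\Z)^d$, $d\ge2$, and let it be stirred by a random force. The fluid is shear thickening, which means that its viscosity grows with the strain. To model this, fix $\nu>0$ and $p\ge2$, and attach to a velocity field $v:\T^d\to\R^d$ the quantities
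\[
e(v)=\Bigl(\frac{\partial_iv_j+\partial_jv_i}{2}\Bigr)_{i,j},\qquad
\mu(v)=\bigl(1+|e(v)|^2\bigr)^{(p-2)/2},\qquad
\tau(v)=2\nu\mu(v)e(v).
\]
The velocity $X$ and the pressure $\Pi$ obey the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
\dv X_t=0,\qquad
\partial_tX_t+(X_t\cdot\nabla)X_t=-\nabla\Pi_t+\dv\tau(X_t)+\partial_tW_t,
\end{equation}
where $W$ is an $L_2$-valued Brownian motion. The following is known.
\begin{itemize}
\item Terasawa and Yoshida \cite{TY}, following the deterministic theory \cite{MNRR}, constructed weak solutions and proved pathwise uniqueness for $p\ge1+\frac d2$.
\item Yoshida \cite{Yo} proved that, for $1+\frac d2\le p<\frac{2d}{d-2}$, the Galerkin approximation converges on the original probability space, in Sobolev norms stronger than the $L_2$ energy norms. He deduced the energy equality from this.
\item The local monotonicity method of Liu and R\"ockner \cite{LR10,LR13} (see also \cite{BLZ}) gives existence and uniqueness for $p\ge1+\frac d2$. It works at the level of the energy, by weak compactness and the infinite-dimensional It\^o formula.
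\item For the Navier--Stokes case $d=p=2$, strong convergence of Galerkin schemes was also studied by Breckner \cite{Br} and by Kukavica, U\u{g}urlu and Ziane \cite{KUZ}.
\end{itemize}

The purpose of this paper is to give a simpler proof of Yoshida's convergence theorem \cite[Theorem~2.1]{Yo}. The only earlier proof of the full statement that we know is the original one. It takes eight lemmas, and it imports higher order estimates from \cite{TY}. We keep its plan, which is to show by Gronwall's lemma that the approximations form a Cauchy sequence, and we simplify it in three ways.

The first and main change is in the truncation error. This is the pairing of the drift with the high modes of an approximate solution. In \cite{Yo} it is estimated with a derivative on the high modes, and then more than one derivative in $L_p$ is needed to make it small. We use the plain $L_p$--$L_{p'}$ pairing. The high modes are then small for an elementary reason, and the drift is bounded by the dissipation through H\"older's inequality.

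Second, the inequality which gives stability also gives the gradient estimate. A single Lyapunov function then yields every a priori bound that we need.

Third, we apply Gronwall's lemma only to the modes which two approximations share. The noise cancels there, so this step needs no stochastic calculus.

The whole proof is in Section~\ref{secproof}. It has no case distinctions and uses no result from \cite{TY,Yo} or from the theory of SPDEs. The remainder of this section fixes the notation and states the classical inequalities that we use.

\subsection{Function spaces}
We write $\|\cdot\|_q$ for the norm of $L_q(\T^d)$, $\lan\cdot,\cdot\ran$ for the $L_2$ pairing, and $p'=\frac p{p-1}$. Let $\cV$ denote the space of $\R^d$-valued trigonometric polynomials with zero mean and zero divergence. For $1\le q<\infty$ and $\alpha\ge0$, let $V_{q,\alpha}$ be its completion under
\[
\|v\|_{q,\alpha}=\|(1-\Delta)^{\alpha/2}v\|_q .
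\]
For $v\in\cV$ and $\theta\in[0,1]$, Parseval's identity and H\"older's inequality give
\begin{gather}
\|\nabla v\|_2^2=2\|e(v)\|_2^2,\qquad
\|v\|_{2,1}\le C\|e(v)\|_2,\qquad
\|v\|_{2,2}\le C\|\nabla e(v)\|_2,\label{pars}\\
\|v\|_{2,\theta\alpha}\le\|v\|_2^{1-\theta}\|v\|_{2,\alpha}^{\theta}.\label{interp}
\end{gather}
We also need the inequalities of Sobolev and Korn (see \cite[Chapter~13]{Ta} and \cite[page~196]{MNRR}): for $v\in\cV$ and $2\le q<\infty$,
\begin{gather}
\|v\|_q\le C\|v\|_{2,\,d/2-d/q},\label{sob}\\
C^{-1}\|v\|_{q,1}\le\|e(v)\|_q\le C\|v\|_{q,1}.\label{korn}
\end{gather}
Constants $C$ may change from line to line. They may depend on the exponents, on the data and on the time horizon $T$. They are not random and do not depend on the order of the approximation.

\subsection{The noise and the initial value}\label{secdata}
The data are those of \cite{Yo}:
\begin{itemize}
\item a nonnegative self-adjoint trace class operator $\Gamma$ on $V_{2,0}$ which commutes with $\Delta$;
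\item a $V_{2,0}$-valued Brownian motion $W$ with covariance $\Gamma$, on a probability space $(\Omega,\cF,P)$;
\item a $V_{2,0}$-valued random variable $\xi$ on the same space.
\end{itemize}
Let $(\cF_t)$ be the completed filtration generated by $\xi$ and $W$. As is implicit in \cite{Yo}, $\xi$ is independent of $W$, so that $W$ is an $(\cF_t)$-Brownian motion.

\subsection{The SPDE}
For $v\in\cV$, the drift in \eqref{spde} is the smooth vector field
\[
b(v)=-(v\cdot\nabla)v+\dv\tau(v).
\]
Integration by parts gives, for $u,v\in\cV$,
\begin{equation}\label{cancel}
\lan u,(v\cdot\nabla)u\ran=0,\qquad
\lan v,b(v)\ran=-\lan e(v),\tau(v)\ran\le-2\nu\|e(v)\|_p^p .
\end{equation}
We call $X$ a \emph{solution} of \eqref{spde} with initial value $\xi$ if it is adapted, its paths lie in $C([0,\infty)\to V_{2,0})\cap L_{p,\mathrm{loc}}([0,\infty)\to V_{p,1})$, and a.s.
\begin{equation}\label{weak}
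\lan\varphi,X_t\ran=\lan\varphi,\xi\ran
+\int_0^t\bigl(\lan X_s,(X_s\cdot\nabla)\varphi\ran-\lan e(\varphi),\tau(X_s)\ran\bigr)\,ds
+\lan\varphi,W_t\ran
\end{equation}
for all $\varphi\in\cV$ and $t\ge0$.

\subsection{The Galerkin approximation}
For $n\ge1$, let $\cV_n$ consist of the elements of $\cV$ with frequencies in $[-n,n]^d$. Let $\cP_n$ be the orthogonal projection of $L_2(\T^d\to\R^d)$ onto $\cV_n$. By Parseval's identity,
\begin{equation}\label{tail2}
\|(1-\cP_n)v\|_{2,\sigma}\le n^{\sigma-1}\|v\|_{2,1},\qquad v\in\cV,\ 0\le\sigma\le1 .
\end{equation}
The Galerkin approximation $X^n$ is the solution of the finite-dimensional equation
\begin{equation}\label{gal}
X^n_t=\cP_n\xi+\int_0^t\cP_nb(X^n_s)\,ds+\cP_nW_t,\qquad t\ge0 .
\end{equation}
Its drift is smooth on $\cV_n$, and $\lan v,\cP_nb(v)\ran\le0$ there by \eqref{cancel}. Hence \eqref{gal} has a unique continuous adapted solution for all time; see, for example, \cite[Theorem~3.1.1]{PR}.

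\section{The convergence theorem and the energy equality}

\subsection{Strong convergence}

\begin{theorem}\label{main}
Let $\Gamma$, $W$, $\xi$ be the data of Section~\ref{secdata}. Assume that
\begin{gather}
d\in\{2,3,4\},\qquad 1+\frac d2\le p<\frac{2d}{d-2},\label{range}\\
\Gamma\Delta\text{ is of trace class},\qquad E\bigl[\|\xi\|_{2,1}^2\bigr]<\infty,\label{data}
\end{gather}
where $\frac{2d}{d-2}=\infty$ if $d=2$. Then there is an adapted process $X$ on $(\Omega,\cF,P)$ such that the following hold for all $T\in(0,\infty)$, $\alpha\in[0,1)$ and $\tp\in[1,p)$, as $n\to\infty$.
\begin{enumerate}
\item[(a)] $X\in C([0,\infty)\to V_{2,\alpha})$ and
\[
\sup_{t\le T}\|X_t-X^n_t\|_{2,\alpha}\longrightarrow0\quad\text{in probability}.
\]
\item[(b)] $X\in L_{2,\mathrm{loc}}([0,\infty)\to V_{2,1+\alpha})$ and
\[
\int_0^T\|X_t-X^n_t\|_{2,1+\alpha}^2\,dt\longrightarrow0\quad\text{in probability}.
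\]
\item[(c)] $X\in L_{p,\mathrm{loc}}([0,\infty)\to V_{p,1})\subset L_{\tp,\mathrm{loc}}([0,\infty)\to V_{\tp,1})$ and
\begin{gather}
\int_0^T\|X_t-X^n_t\|_{p,1}^p\,dt\longrightarrow0\quad\text{in probability},\label{convp}\\
E\biggl[\int_0^T\|X_t-X^n_t\|_{\tp,1}^{\tp}\,dt\biggr]\longrightarrow0 .\label{convmean}
\end{gather}
\end{enumerate}
\end{theorem}

The proof has three steps. Lemma~\ref{lemb} gives deterministic bounds on $b$. Lemma~\ref{lemR} shows that certain random variables $R_n$, which measure the gradient and the dissipation of $X^n$, are tight. Lemma~\ref{lemZ} bounds $X^m-X^n$, for $m>n$, by a negative power of $n$ times a function of $R_m+R_n$. Interpolation does the rest.

\begin{Remarks}
(1) Theorem~\ref{main} contains \cite[Theorem~2.1]{Yo} and is stronger in two respects. The convergence \eqref{convp} is not asserted there. Also, when $d=3$ and $p<3$, part (b) is obtained there only for $\alpha\le1-2\lambda/p$, where $\lambda=2(3-p)/(3p-5)$.

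(2) The individual tools have precedents. Inequality \eqref{mono} below is the estimate behind the uniqueness theorems in \cite{MNRR,TY}, and it is the local monotonicity of \cite{LR10,LR13}. The weighted integral $I$, and the division of the gradient estimate by a power of $1+\|\nabla v\|_2^2$, come from \cite{MNRR}. H\"older bounds on $\dv\tau$ in terms of $I$ are familiar from the deterministic regularity theory. The function $\log(1+\|\nabla v\|_2^2)$ occurs in a borderline case of \cite[Lemma~3.6]{Yo}, and it is used for the Navier--Stokes equation in \cite{KUZ}. Pathwise comparison with a projected solution is a common device in the error analysis of equations with additive noise; see, for example, \cite{BJ}. Our point is that these tools suffice once the truncation error is estimated in the $L_p$--$L_{p'}$ pairing.
\end{Remarks}

\subsection{The energy equality}
Since \eqref{convp} holds with the exponent $p$ itself, one can pass to the limit directly in the dissipation. This identifies $X$ and recovers \cite[Theorem~2.3]{Yo}.

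\begin{corollary}\label{cor}
The process $X$ of Theorem~\ref{main} is a solution of \eqref{spde} with initial value $\xi$. Moreover, $M_t=\int_0^t\lan X_s,dW_s\ran$ is a martingale, and a.s.
\begin{equation}\label{ee}
\frac12\|X_t\|_2^2+\int_0^t\lan e(X_s),\tau(X_s)\ran\,ds
=\frac12\|\xi\|_2^2+\frac t2\tr\Gamma+M_t,\qquad t\ge0 .
\end{equation}
\end{corollary}

\subsection{Larger exponents and dimensions}
In the first remark after \cite[Theorem~2.1]{Yo}, the upper bound on $p$ is described as technical but hard to avoid. In our proof it enters through a single inequality, which is in fact true without it.

\begin{proposition}\label{prop}
Theorem~\ref{main} and Corollary~\ref{cor} remain true if \eqref{range} is replaced by $d\ge2$ and $p\ge1+\frac d2$.
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{secproof}

Fix $T\in(0,\infty)$. For $v\in\cV$, put
\[
I(v)=\int_{\T^d}\mu(v)|\nabla e(v)|^2,\qquad
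J(v)=1+\|e(v)\|_p^p,\qquad
N(v)=1+\|\nabla v\|_2^2 .
\]
Since $\mu\ge1$, \eqref{pars} gives
\begin{equation}\label{norms}
\|v\|_{2,1}^2\le CN(v),\qquad\|v\|_{2,2}^2\le CI(v).
\end{equation}

\subsection{Bounds on the drift}

\begin{lemma}\label{lemb}
There are constants $c,C_1,C>0$ such that, for all $v,w\in\cV$,
\begin{align}
\lan v-w,b(v)-b(w)\ran&\le C_1J(v)\|v-w\|_2^2-c\|e(v-w)\|_p^p,\label{mono}\\
\lan-\Delta v,b(v)\ran&\le C_1J(v)\|\nabla v\|_2^2-\nu I(v),\label{grad}\\
\|b(v)\|_{p'}&\le CN(v)\bigl(I(v)+J(v)\bigr)^{1/p'}.\label{size}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta=\frac d{2p}$. The condition $p\ge1+\frac d2$ says that $\theta<1$ and $\frac1{1-\theta}\le p$. For $u\in\cV$, \eqref{pars}--\eqref{sob} give
\begin{equation}\label{gn}
\|u\|_{2p'}\le C\|u\|_{2,\theta}\le C\|u\|_2^{1-\theta}\|e(u)\|_2^{\theta}.
\end{equation}
Since $u\cdot(u\cdot\nabla)v=u\cdot e(v)u$, the inequalities of H\"older and Young yield
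\begin{equation}\label{key}
|\lan u,(u\cdot\nabla)v\ran|
\le\|e(v)\|_p\|u\|_{2p'}^2
\le\nu\|e(u)\|_2^2+C_1J(v)\|u\|_2^2 .
\end{equation}

To prove \eqref{mono}, take $u=v-w$. By \eqref{cancel},
\[
\lan u,b(v)-b(w)\ran=-\lan u,(u\cdot\nabla)v\ran-\lan e(u),\tau(v)-\tau(w)\ran .
\]
The integrand of the last pairing equals
\[
\nu\bigl(\mu(v)+\mu(w)\bigr)|e(u)|^2+\nu\bigl(\mu(v)-\mu(w)\bigr)\bigl(|e(v)|^2-|e(w)|^2\bigr).
\]
The second summand is nonnegative. The smaller of $\mu(v),\mu(w)$ is at least $1$, and the larger is at least $(|e(u)|/2)^{p-2}$. So the integrand is at least $\nu|e(u)|^2+c|e(u)|^p$ with $c=2^{2-p}\nu$, and \eqref{key} gives \eqref{mono}.

To prove \eqref{grad}, take $u=\partial_kv$. Again by \eqref{cancel},
\[
\lan u,\partial_kb(v)\ran=-\lan u,(u\cdot\nabla)v\ran-\lan e(u),\partial_k\tau(v)\ran .
\]
Writing $A:B=\sum_{i,j}A_{ij}B_{ij}$, we have
\begin{equation}\label{chain}
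\partial_k\tau(v)=2\nu\mu(v)\Bigl(e(u)+(p-2)\frac{e(v):e(u)}{1+|e(v)|^2}\,e(v)\Bigr).
\end{equation}
Hence $e(u):\partial_k\tau(v)\ge2\nu\mu(v)|e(u)|^2\ge\nu|e(u)|^2+\nu\mu(v)|\partial_ke(v)|^2$. Applying \eqref{key} and summing over $k$ gives \eqref{grad}.

Finally, \eqref{chain} shows that $|\dv\tau(v)|\le C\mu(v)|\nabla e(v)|$. We use H\"older's inequality with $\frac1{p'}=\frac12+\frac{p-2}{2p}$ for this term, and \eqref{gn} and \eqref{norms} for the convection term:
\begin{align*}
\|\dv\tau(v)\|_{p'}&\le CI(v)^{1/2}\bigl\|\mu(v)^{1/2}\bigr\|_{2p/(p-2)}\le CI(v)^{1/2}J(v)^{(p-2)/(2p)},\\
\|(v\cdot\nabla)v\|_{p'}&\le\|v\|_{2p'}\|\nabla v\|_{2p'}\le C\|v\|_{2,1}\|v\|_{2,2}\le CN(v)^{1/2}I(v)^{1/2}.
\end{align*}
(For $p=2$, the exponent $2p/(p-2)$ is read as $\infty$.) Since $N,J\ge1$ and $\frac12\le\frac1{p'}$, \eqref{size} follows.
\end{proof}

\subsection{The a priori bound}

\begin{lemma}\label{lemR}
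We have $\sup_nE\bigl[\int_0^TJ(X^n_t)\,dt\bigr]<\infty$, and the random variables
\[
R_n=\sup_{t\le T}N(X^n_t)+\int_0^T\bigl(I(X^n_t)+J(X^n_t)\bigr)\,dt,\qquad n\ge1,
\]
are tight.
\end{lemma}

\begin{proof}
Both $X^n_t$ and $\Delta X^n_t$ lie in $\cV_n$, so It\^o's formula for \eqref{gal} reads
\begin{align}
d\|X^n_t\|_2^2&=\bigl(2\lan X^n_t,b(X^n_t)\ran+\tr(\Gamma\cP_n)\bigr)\,dt+2\lan X^n_t,dW_t\ran,\label{ito}\\
dN(X^n_t)&=\bigl(2\lan-\Delta X^n_t,b(X^n_t)\ran+\tr(-\Gamma\Delta\cP_n)\bigr)\,dt+2\lan-\Delta X^n_t,dW_t\ran .\notag
\end{align}
The traces are bounded in $n$ by \eqref{data}. Let
\[
F(v)=K\|v\|_2^2+\log N(v),\qquad K=\frac{C_1+\nu}{2\nu}.
\]
The logarithm is concave, so its It\^o correction is nonpositive. By \eqref{cancel} and \eqref{grad}, the drift of $F(X^n_t)$ is therefore at most
\[
C_2-4\nu KJ+2C_1J-2\nu I/N=C_2-2\nu(J+I/N),
\]
evaluated at $X^n_t$, for some constant $C_2$. Thus
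\begin{equation}\label{lyap}
0\le F(X^n_t)+2\nu\int_0^t(J+I/N)(X^n_s)\,ds\le U_t,\qquad t\le T,
\end{equation}
where $U$ is a continuous local martingale with $U_0=F(\cP_n\xi)+C_2T$. By \eqref{data}, $E[U_0]\le C$.

Being nonnegative, $U$ is a supermartingale on $[0,T]$. So $E[U_T]\le C$, which proves the first claim. Also, by the maximal inequality, the event $\{\sup_{t\le T}U_t\le r\}$ has probability at least $1-C/r$ for every $r>0$. On this event, \eqref{lyap} gives first $\sup_{t\le T}N(X^n_t)\le\exp(r)$, and then $R_n\le(1+\frac r{2\nu})\exp(r)$.
\end{proof}

\subsection{The pathwise bound by Gronwall's lemma}
Let $\kappa=1-\frac d2+\frac dp$, which lies in $(0,1]$ by \eqref{range}. By \eqref{sob}, \eqref{tail2} and \eqref{pars},
\begin{equation}\label{tailp}
\|(1-\cP_n)v\|_p\le C\|(1-\cP_n)v\|_{2,1-\kappa}\le Cn^{-\kappa}\|e(v)\|_p,\qquad v\in\cV .
\end{equation}
This is the only place where we use the upper bound on $p$.

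\begin{lemma}\label{lemZ}
Let $m>n$, $Z=X^m-X^n$ and $R=R_m+R_n$. Then, a.s.,
\begin{equation}\label{cauchy}
\sup_{t\le T}\|Z_t\|_2^2+\int_0^T\|Z_t\|_{p,1}^p\,dt\le Cn^{-\kappa}R^2\exp(2C_1R).
\end{equation}
\end{lemma}

\begin{proof}
Split $Z$ into the orthogonal parts $Y=\cP_nX^m-X^n$ and $H=(1-\cP_n)X^m$. By \eqref{tail2}, \eqref{norms} and \eqref{tailp},
\begin{equation}\label{high}
\|H_t\|_2^2\le Cn^{-2}R,\qquad\|H_t\|_p\le Cn^{-\kappa}J(X^m_t)^{1/p},\qquad t\le T .
\end{equation}
The initial value and the noise cancel in $Y$. Indeed, \eqref{gal} gives
\[
Y_t=\int_0^t\cP_n\bigl(b(X^m_s)-b(X^n_s)\bigr)\,ds .
\]
So $Y$ has $C^1$ paths, and
\[
\frac d{dt}\|Y_t\|_2^2=2\lan Z_t-H_t,\,b(X^m_t)-b(X^n_t)\ran .
\]
We apply \eqref{mono} to the term with $Z_t$ and H\"older's inequality to the term with $H_t$. Since $\|Z_t\|_2^2=\|Y_t\|_2^2+\|H_t\|_2^2$, we get
\[
\frac d{dt}\|Y_t\|_2^2+2c\|e(Z_t)\|_p^p\le2C_1J(X^m_t)\|Y_t\|_2^2+g_t,
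\]
where
\[
g_t=2C_1J(X^m_t)\|H_t\|_2^2+2\|H_t\|_p\bigl(\|b(X^m_t)\|_{p'}+\|b(X^n_t)\|_{p'}\bigr).
\]
By \eqref{high}, \eqref{size} and H\"older's inequality in time,
\[
\int_0^Tg_t\,dt\le Cn^{-2}R^2+Cn^{-\kappa}R^{1/p}\cdot R^{1+1/p'}\le Cn^{-\kappa}R^2 .
\]
As $Y_0=0$ and $\int_0^TJ(X^m_t)\,dt\le R$, Gronwall's lemma gives
\[
\|Y_t\|_2^2+2c\int_0^t\|e(Z_s)\|_p^p\,ds\le Cn^{-\kappa}R^2\exp(2C_1R),\qquad t\le T .
\]
Now \eqref{cauchy} follows from \eqref{high}, \eqref{korn} and $R\ge1$.
\end{proof}

\subsection{Proofs of (a), (b) and (c)}
Let $\delta_{m,n}$ be the left-hand side of \eqref{cauchy}. By Lemma~\ref{lemR}, the variables $R=R_m+R_n$ are tight. Hence $\delta_{m,n}\to0$ in probability as $m>n\to\infty$. For $\alpha\in[0,1)$, \eqref{interp}, \eqref{norms} and H\"older's inequality give
\[
\sup_{t\le T}\|Z_t\|_{2,\alpha}^2\le C\delta_{m,n}^{1-\alpha}R^{\alpha},\qquad
\int_0^T\|Z_t\|_{2,1+\alpha}^2\,dt\le C\delta_{m,n}^{(1-\alpha)/2}R^{(1+\alpha)/2}.
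\]
Thus $(X^n)$ is Cauchy in probability, and so converges in probability, in each of the separable Banach spaces
\[
C([0,T]\to V_{2,\alpha}),\qquad L_2([0,T]\to V_{2,1+\alpha}),\qquad L_p([0,T]\to V_{p,1}).
\]
These spaces all embed in $L_2([0,T]\to V_{2,0})$, so the limits agree a.s. Letting $T\nearrow\infty$ and $\alpha\nearrow1$ along sequences, we obtain a single adapted process $X$ which satisfies (a), (b) and \eqref{convp}.

It remains to prove \eqref{convmean}. Let $D_n$ be the integral in \eqref{convp}. By Lemma~\ref{lemR}, \eqref{korn} and Fatou's lemma,
\begin{equation}\label{moment}
E\biggl[\int_0^T\|X_t\|_{p,1}^p\,dt\biggr]<\infty\qquad\text{and}\qquad\sup_nE[D_n]<\infty .
\end{equation}
For $\tp<p$, the variables $D_n^{\tp/p}$ are therefore uniformly integrable. They tend to zero in probability, and hence in mean. By H\"older's inequality, the integral in \eqref{convmean} is at most $T^{1-\tp/p}D_n^{\tp/p}$. This proves Theorem~\ref{main}. \qed

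\section{Proof of Corollary \ref{cor}}

By \eqref{convp} and \eqref{korn}, $e(X^n)\to e(X)$ in $L_p([0,T]\times\T^d)$ in probability. The mean value theorem gives
\[
|\tau(v)-\tau(w)|\le C\bigl(1+|e(v)|+|e(w)|\bigr)^{p-2}|e(v-w)| .
\]
So, by H\"older's inequality, $\tau(X^n)\to\tau(X)$ in $L_{p'}([0,T]\times\T^d)$ in probability. For $\varphi\in\cV_n$, the process $X^n$ satisfies \eqref{weak}. Using also Theorem~\ref{main}(a), we let $n\to\infty$ and obtain \eqref{weak} for $X$.

By \eqref{moment}, $M$ is a square integrable martingale. Let $M^n_t=\int_0^t\lan X^n_s,dW_s\ran$. The quadratic variation of $M^n-M$ on $[0,T]$ is at most $C\int_0^T\|X^n_s-X_s\|_2^2\,ds$, which tends to zero in probability. Hence $M^n\to M$ uniformly on $[0,T]$ in probability. By \eqref{ito} and \eqref{cancel},
\[
\frac12\|X^n_t\|_2^2+\int_0^t\lan e(X^n_s),\tau(X^n_s)\ran\,ds
=\frac12\|\cP_n\xi\|_2^2+\frac t2\tr(\Gamma\cP_n)+M^n_t .
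\]
Each term converges to its counterpart in \eqref{ee}, uniformly on $[0,T]$ in probability. \qed

\section{Proof of Proposition \ref{prop}}

Apart from \eqref{tailp}, the proofs above use only $d\ge2$ and $p\ge1+\frac d2$. It is therefore enough to show that $\|(1-\cP_n)v\|_p\le Cn^{-\kappa}\|e(v)\|_p$ on $\cV$ for some $\kappa\in(0,1]$.

Choose $q\in(p,\infty)$ with $\frac1q>\frac1p-\frac1d$. Then $\|v\|_q\le C\|v\|_{p,1}$ by the Sobolev embedding theorem. On $\cV$, the projection $\cP_n$ is the square partial sum of the Fourier series. By the theorem of M.~Riesz \cite[Theorem~3.5.7]{Gr}, $\|\cP_nv\|_q\le C\|v\|_q$ with $C$ independent of $n$. Define $\kappa\in(0,1]$ by $\frac1p=\frac\kappa2+\frac{1-\kappa}q$. Then H\"older's inequality, \eqref{tail2} and \eqref{korn} give
\[
\|(1-\cP_n)v\|_p\le\|(1-\cP_n)v\|_2^{\kappa}\,\|(1-\cP_n)v\|_q^{1-\kappa}
\le Cn^{-\kappa}\|v\|_{p,1}\le Cn^{-\kappa}\|e(v)\|_p ,
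\]
as required. \qed

\end{document}
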